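# The radii of the Gosset circles by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the roots of a complex simple Lie algebra are projected to the Coxeter plane, each orbit of the Coxeter element lands on a circle. For E$_8$ these are the Gosset circles. Kostant showed that the squared radii are the eigenvalues of a multiple of an operator $A$ read off from the extended Dynkin diagram, and he identified the eigenvectors. The earlier proofs rest on his 1959 theory of cyclic elements and on a compact real form. We give a proof which needs neither. The operator $A$ is visibly invertible, and a count of dimensions turns this fact into the required part of the 1959 theory.

**Key Words:** Gosset circles, Coxeter element, cyclic element, Cartan subalgebras in apposition, E$_8$.

**Mathematics Subject Classification (2020):** Primary 17B20, 17B22; Secondary 20F55.

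## 0. Introduction

**0.1.** Let $\mathfrak g$ be a complex simple Lie algebra of rank $\ell>1$, with Killing form $(\ ,\ )$. Fix a Cartan subalgebra $\mathfrak h$, with root system $\Delta$, simple roots $\alpha_1,\dots,\alpha_\ell$ and highest root $\psi=\sum_{i=1}^\ell n_i\alpha_i$. Put $\alpha_0=-\psi$ and $n_0=1$, and let $w_i\in\mathfrak h$ correspond to $\alpha_i$ under the Killing form. The Coxeter number $h$ satisfies

$$h=n_0+n_1+\cdots+n_\ell,\qquad \operatorname{card}\Delta=\ell h. \tag{0.1}$$

In particular $h>2$. Define $w\in\mathfrak h$ by $\alpha_i(w)=1$ for $1\le i\le \ell$, and put

$$\gamma=e^{2\pi\sqrt{-1}/h},\qquad c=\exp\big(2\pi\sqrt{-1}\,\operatorname{ad}w/h\big).$$

The automorphism $c$ fixes $\mathfrak h$ and multiplies a root vector of height $k$ by $\gamma^k$. Thus $c^h=1$.

Choose arbitrary nonzero root vectors $e_0,\dots,e_\ell$ for $\alpha_0,\dots,\alpha_\ell$, and put

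$$x=e_0+e_1+\cdots+e_\ell .$$

The element $x(\beta)$ of [K-10, (0.2)] is one such choice. Let $\mathfrak h'$ be the centralizer of $x$. The next two theorems, from [K-59], give meaning to the main statement. We will prove them along with it.

**Theorem 0.1.** *The space $\mathfrak h'$ is a $c$-stable Cartan subalgebra. The restriction $\sigma=c|\mathfrak h'$ is a Coxeter element of its Weyl group, and $\sigma x=\gamma x$.*

Let $\Delta'$ be the set of roots of $(\mathfrak h',\mathfrak g)$.

**Theorem 0.2.** *Under $\sigma$ the set $\Delta'$ splits into $\ell$ orbits $O_1,\dots,O_\ell$, each with $h$ elements. There are root vectors $E_\nu$, $\nu\in\Delta'$, with $cE_\nu=E_{\sigma\nu}$. For any such choice the elements*

$$z_i=\frac1h\sum_{\nu\in O_i}E_\nu,\qquad i=1,\dots,\ell,$$

*form a basis of $\mathfrak h$.*

**0.2.** Let $w_\nu\in\mathfrak h'$ correspond to $\nu\in\Delta'$ under the Killing form. The real span $V$ of the $w_\nu$ is a $\sigma$-stable Euclidean real form of $\mathfrak h'$. Denote conjugation with respect to $V$ by a bar. The Coxeter plane is

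$$Y=V\cap(\mathbb Cx+\mathbb C\bar x).$$

Let $Q:V\to Y$ be the orthogonal projection. It commutes with $\sigma$, so the points $Qw_\nu$, $\nu\in O_i$, lie on one circle about the origin. Let $r_i$ be its radius. Finally, define an operator $A$ on $\mathfrak h$ by

$$Az=\sum_{i=0}^{\ell}n_i\,(w_i,z)\,w_i .$$

The main theorem of [K-10] is the following.

**Theorem 0.3.** *For $i=1,\dots,\ell$ one has*

$$\frac2h\,Az_i=r_i^2\,z_i .$$

*Hence the eigenvalues of $(2/h)A$, counted with multiplicity, are $r_1^2,\dots,r_\ell^2$.*

**Remark.** This is the form given in [K-10, Theorem 1.20]. The introduction of that paper omits the factor $2/h$. The factor does not affect the ratios of the radii, but it is needed: in type A$_2$ the operator $A$ is the scalar $1/2$, while $r_i^2=1/3$.

**0.3.** Kostant's proof reconstructs $E_\nu$ from $z_i$ one height at a time. The shortest earlier argument known to us comes from affine Toda field theory, where $A$ is proportional to the matrix of squared masses. Freeman [Fr] and Fring, Liao and Olive [FLO] write this matrix as a double commutator, which the $z_i$ diagonalize. Brillon and Schechtman [BS] give a mathematical account, Luu [L] extends it to other Weyl group elements, and Guest [Gu] discusses the radii in the Coxeter plane.

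We keep that idea. Propositions 1.1(2) and 1.3 below belong to this line of work. The element $y$ commuting with $x$, and the orbit sums $z_i$, are Kostant's.

That argument, as set out in [BS], has two substantial inputs.

1. It quotes Theorems 0.1 and 0.2 from [K-59], whose treatment draws on the principal three-dimensional subalgebra, invariant polynomials and Coleman's work on the Coxeter element.
2. It uses a Weyl basis, with its compact real form and Hermitian form, to recognize the eigenvalues as squared absolute values.

The present proof removes both. We compute the double commutator first, before knowing anything about $\mathfrak h'$. The invertibility of $A$ then forces $x$ to be regular semisimple (Proposition 1.2). The compact form is replaced by the fact that $\alpha_0,\dots,\alpha_\ell$ satisfy only one linear relation (Proposition 1.4). As a result, the $e_i$ need no normalization.

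Theorem 0.3 is proved in §§1.1–1.4. That $\sigma$ is a Coxeter element is not used there. We check it in §1.5 by counting inversions, a familiar device for regular elements of Weyl groups (cf. [Sp, §4]).

**0.4.** We assume the basic structure theory of semisimple Lie algebras and Weyl groups, and the two equalities (0.1). These equalities concern only the root system. They are proved without Lie algebras in [B, Ch. VI, §1.11, Prop. 31] and [B, Ch. V, §6.2, Th. 1], and can also be read from the tables there. Section 1 uses no result of [K-59] or [K-10].

## 1. Apposition and the spectrum of $A$

**1.1.** For $k\in\mathbb Z/h\mathbb Z$ let $\mathfrak g_k$ be the $\gamma^k$-eigenspace of $c$, so that $[\mathfrak g_j,\mathfrak g_k]\subset\mathfrak g_{j+k}$. Let $f_i$ be the root vector for $-\alpha_i$ with $(e_i,f_i)=1$. By (0.1), the heights of the roots are nonzero integers of absolute value at most $h-1$, with equality only for $\pm\psi$. Hence

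$$\mathfrak g_0=\mathfrak h,\qquad \mathfrak g_1=\bigoplus_{i=0}^{\ell}\mathbb Ce_i,\qquad \mathfrak g_{-1}=\bigoplus_{i=0}^{\ell}\mathbb Cf_i .$$

Put

$$y=n_0f_0+n_1f_1+\cdots+n_\ell f_\ell .$$

**Proposition 1.1.**

*(1) The elements of $\mathfrak g_{-1}$ which commute with $x$ are exactly the multiples of $y$.*

*(2) $[x,[y,z]]=Az$ for all $z\in\mathfrak h$.*

*(3) $A$ is invertible.*

**Proof.** One has $[e_i,f_i]=w_i$. For $i\ne j$ one has $[e_i,f_j]=0$, since $\alpha_i-\alpha_j$ is neither a root nor zero. Thus for any scalars $t_0,\dots,t_\ell$,

$$\Big[x,\sum t_if_i\Big]=\sum t_iw_i. \tag{1.1}$$

Up to a scalar, the only linear relation among the $w_i$ is $\sum n_iw_i=0$. This gives (1). Applying (1.1) to $[y,z]=\sum n_i(w_i,z)f_i$ gives (2). For (3), note that $(Az,z)=\sum n_i(w_i,z)^2$ is positive definite on the real form of $\mathfrak h$ spanned by the $w_i$. QED

**1.2.** We now count dimensions.

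**Proposition 1.2.** *The centralizer $\mathfrak h'$ is a Cartan subalgebra, and $\mathfrak h'\cap\mathfrak h=0$.*

**Proof.** Write $X=\operatorname{ad}x$. Since $x$ and $y$ commute, $(\operatorname{ad}y)^kX^k$ agrees on $\mathfrak h$ with the invertible operator $A^k$. So every power of $X$ is injective on $\mathfrak h$. In particular $\mathfrak h'\cap\mathfrak h=0$.

Each $X^k\mathfrak h$ is therefore an $\ell$-dimensional subspace of $\mathfrak g_k$, and $X^h\mathfrak h=\mathfrak g_0=\mathfrak h$. It follows that $X$ maps

$$\mathfrak m=\mathfrak h\oplus X\mathfrak h\oplus\cdots\oplus X^{h-1}\mathfrak h$$

bijectively onto itself. Now $\dim\mathfrak m=\ell h$, while $\dim\mathfrak g=\ell h+\ell$ by (0.1). Hence the generalized null space of $X$ has dimension at most $\ell$.

This space is the centralizer of the semisimple part of $x$, so it contains a Cartan subalgebra. By dimension it equals that Cartan subalgebra. Being abelian and containing $x$, it is the null space $\mathfrak h'$ of $X$. QED

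**1.3.** Since $cx=\gamma x$, the automorphism $c$ preserves $\mathfrak h'$. It carries the root space of $\nu\in\Delta'$ to that of $\sigma\nu=\nu\circ\sigma^{-1}$. By Proposition 1.1(1) we have $y\in\mathfrak h'$, and $\sigma y=\gamma^{-1}y$. Thus

$$(\sigma\nu)(x)=\gamma^{-1}\nu(x),\qquad (\sigma\nu)(y)=\gamma\,\nu(y). \tag{1.2}$$

Also $\nu(x)\neq0$, because $\mathfrak h'$ is the whole centralizer of $x$.

**Proof of Theorem 0.2.** By (1.2) and $c^h=1$, every orbit has exactly $h$ elements. So there are $\ell$ orbits. To obtain the $E_\nu$, choose one root vector for each orbit and apply the powers of $c$. This is consistent since $c^h=1$.

For any choice with $cE_\nu=E_{\sigma\nu}$, the $z_i$ are fixed by $c$, so they lie in $\mathfrak g_0=\mathfrak h$. They are linearly independent because the orbits are disjoint, and there are $\ell$ of them. QED

**Proposition 1.3.** *If $\nu\in O_i$, then $Az_i=\nu(x)\nu(y)\,z_i$.*

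**Proof.** One has $[x,[y,E_\nu]]=\nu(x)\nu(y)E_\nu$. By (1.2) the scalar $\nu(x)\nu(y)$ is constant on $O_i$. Sum over $O_i$ and apply Proposition 1.1(2). QED

**1.4.** The same scalar gives the radius.

**Proposition 1.4.** *For $\nu\in\Delta'$ one has $(Qw_\nu,Qw_\nu)=\dfrac2h\,\nu(x)\nu(y)$.*

**Proof.** As $\sigma$ preserves $V$, we have $\sigma\bar x=\gamma^{-1}\bar x$. So $\bar x$ is a nonzero element of $\mathfrak g_{-1}$ commuting with $x$. By Proposition 1.1(1) it is a multiple of $y$. Hence $x$ and $y$ span the complexification of $Y$.

Invariance under $c$ gives $(x,x)=(y,y)=0$, since $\gamma^2\ne1$. Also $(x,y)=\sum n_i=h$. For $v\in V$, the vector $Qv$ has the same scalar products with $x$ and $y$ as $v$ does. Therefore

$$Qv=\frac{(v,y)\,x+(v,x)\,y}{h},\qquad (Qv,Qv)=\frac2h\,(v,x)(v,y).$$

Take $v=w_\nu$. QED

**Proof of Theorem 0.3.** Propositions 1.3 and 1.4 give $(2/h)Az_i=r_i^2z_i$. The $z_i$ form a basis of $\mathfrak h$, so this accounts for the whole spectrum. QED

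**1.5. Proof of Theorem 0.1.** It remains only to show that $\sigma$ is a Coxeter element. It lies in the Weyl group of $\mathfrak h'$, being induced by an inner automorphism.

Choose $t\in\mathbb C$ so that none of the numbers $t\nu(x)$ is real, and call $\nu$ positive when $\operatorname{Im}\,(t\nu(x))>0$. This defines a positive system in $\Delta'$. By (1.2), the numbers $t\nu(x)$ for $\nu$ in one orbit are the vertices of a regular $h$-gon centered at $0$, and $\sigma$ turns this polygon one step clockwise. Exactly one vertex passes from the upper to the lower half-plane. So $\sigma$ makes exactly $\ell$ positive roots negative, and is therefore a product of $\ell$ simple reflections.

If some simple reflection were missing from this product, $\sigma$ would fix the corresponding fundamental coweight. But the fixed space of $\sigma$ is $\mathfrak h'\cap\mathfrak h=0$. Thus each simple reflection occurs exactly once. QED

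## 2. The case of E$_8$

**2.1.** This section is an illustration and plays no part in the proof. For E$_8$ the equalities (0.1) read

$$30=1+2+3+4+5+6+4+2+3,\qquad 240=8\cdot30.$$

The space $\mathfrak m$ of §1.2 fills 240 of the 248 dimensions of $\mathfrak g$, leaving 8 for $\mathfrak h'$. By Theorem 0.3, the numbers $450\,r_i^2$ are the eigenvalues of $30A$.

Vogan's computation, reported in [K-10, (2.1)], gives the characteristic polynomial of a multiple of $A$ as $F_1F_2$, where

$$F_1=t^4-15t^3+75t^2-135t+45,\qquad F_2=t^4-15t^3+60t^2-90t+45 .$$

Since $(w_i,w_i)=1/30$, the trace of $A$ is $1$, so the multiple in question is $30A$.

**2.2.** The known pairing of the Gosset circles by the golden number $R=(1+\sqrt5)/2$ can be read off exactly. Put

$$q(t)=t^2-\tfrac{15-3\sqrt5}{2}\,t+15-6\sqrt5,\qquad p(t)=R^4q(t/R^2)=t^2-\tfrac{15+3\sqrt5}{2}\,(t-1).$$

Let a tilde denote the substitution $\sqrt5\mapsto-\sqrt5$. Multiplying out gives $F_1=q\tilde q$ and $F_2=p\tilde p$. The roots of $p$ are $R^2$ times those of $q$, and the roots of $\tilde p$ are $R^{-2}$ times those of $\tilde q$.

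So the eight radii fall into four pairs, each in the ratio $R$. The two smallest eigenvalues, approximately $0.426$ and $1.114$, are the smaller roots of $q$ and $p$. The two innermost circles therefore form one of these pairs, as do the two lightest masses in [Za].
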